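\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Periodic homogenization in a polycrystal]{Periodic homogenization in a polycrystal: incommensurate interfaces and junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a diffusion in $\R^d$, $d\ge2$, whose drift is periodic in each of finitely many polyhedral grains. The lattices of different grains are unrelated, and the drift need be neither small nor a gradient. For almost every orientation of the crystals, we show that each interface homogenizes to a skew and oblique transmission condition. Each junction of interfaces carries an exponent $\alpha\ge0$ which is determined by the homogenized coefficients. If $\alpha<1$ at all junctions of positive dimension, then the rescaled process converges in law, and the limit does not depend on the microscopic structure of the junctions. In particular, almost every planar polycrystal homogenizes. The threshold is sharp: if $\alpha>1$, a bounded drift in the core of a junction can make the process travel a distance $t^{\min(\alpha,2)/2+o(1)}$ in time $t$.

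The main tool at the interfaces is a bound on the response of the process to a relative shift of the two lattices. Junctions are treated by induction on their codimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a Wiener process in $\R^d$ and let $X$ solve
\begin{equation}\label{e:X}
dX=b(X)\,dt+dW\;.
\end{equation}
Suppose that $b$ is smooth, periodic and \emph{centred}, meaning that it has mean zero under the invariant measure on the torus. Then $\eps X(t/\eps^2)$ converges to a Brownian motion with a non-degenerate covariance $A$, see \cite{BLP78}. Hairer and Manson found out what happens when two such media are glued along a hyperplane. In dimension one the limit is a skew Brownian motion \cite{HM10}. In higher dimensions it also slides along the interface, at a rate proportional to its local time there \cite{HM11}. Convergence rates for this model are given in \cite{Zha23}, and a random walk version in \cite{BPP21}.

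In these works there is a single interface, and the whole medium is periodic along it. The process can then be viewed on a cylinder, where it is recurrent, and the limit is read off from its invariant measure. A material assembled from crystals has neither property. Two neighbouring crystals typically have no period in common, and interfaces meet along edges and at vertices. Our purpose is to find the scaling limit in this situation.

It helps to see first what can be expected. Near a single interface, the only natural candidate is the process of \cite{HM11}. The difficulty is to show that its coefficients exist. The medium along the interface now repeats itself only approximately, and the local time drift is as strong as the diffusion at every scale. A small mismatch between two parts of the interface could therefore be amplified from one scale to the next.

Near an edge, something new can happen. The motion transverse to the edge should be scale invariant. The probability of getting from distance $1$ to distance $R$ without coming back should then behave like $R^{-\alpha}$ for some $\alpha\ge0$. So the process visits the microscopic core of the edge about $R^\alpha$ times before it reaches distance $R$. Each visit costs a time of order one, and may move the process along the edge by a distance of order one. Diffusive scaling allows for a time $R^2$ and a distance $R$. This suggests that the core is invisible if $\alpha<1$, transports the process if $\alpha>1$, and traps it if $\alpha>2$.

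We now make the setting precise. A \emph{polycrystal} is a covering of $\R^d$, $d\ge2$, by finitely many \emph{grains} $\Omega_i$ with disjoint interiors. Each grain is a finite union of closed convex $d$-dimensional polyhedra, bounded or not. Near a point $x$, the polycrystal coincides with $x+\CC_x$, where $\CC_x$ is a polycrystal whose grains are cones. We call $\CC_x$ the tangent cone at $x$. Let $V_x$ be the largest linear subspace along which all grains of $\CC_x$ are translation invariant. The points where $V_x$ has codimension one make up finitely many \emph{faces}. A face $F$ lies in a hyperplane $\Pi_F$, with one grain on each side, and we fix a unit normal $\nu_F$. The points where $V_x$ has codimension at least two form the set $J$ of \emph{junctions}. Those with $V_x=\{0\}$ are the \emph{vertices}.

The grain $\Omega_i$ is filled with a smooth centred drift $b_i$, which is periodic under a lattice $\Gamma_i$ and has effective covariance $A_i$. Given a face $F$, label the adjacent grains by $\pm$, with $\nu_F$ pointing into $\Omega_+$, and set
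\[
\T_F=\R^d/\Gamma_+\times\R^d/\Gamma_-\;,\qquad \pi_F(x)=(x,x)\in\T_F\;.
\]
The transition across $F$ is described by a bounded measurable $\beta_F\colon\R\times\T_F\to\R^d$. We assume that $\beta_F$ is uniformly Lipschitz in its second argument and that, for some $\eta\ge0$, one has $\beta_F(z,\theta)=b_\pm(\theta_\pm)$ for $\pm z>\eta$. The choice $\eta=0$ gives a sharp interface. Writing $z$ for the signed distance from $x$ to $\Pi_F/\eps$, we require that
\begin{equation}\label{e:b}
b_\eps(x)=\begin{cases}\beta_F(z,\pi_F(x))&\text{if $\dist(x,F/\eps)\le\eta$ for a face $F$,}\\ b_i(x)&\text{otherwise, for $x\in\Omega_i/\eps$,}\end{cases}
\end{equation}
whenever $\dist(x,J/\eps)>\eta'$. The constant $\eta'\ge\eta+1$ is large enough for these prescriptions not to overlap when $\eps$ is small. Within distance $\eta'$ of $J/\eps$, the drift $b_\eps$ is an \emph{arbitrary} measurable function, bounded uniformly in $\eps$. The object of study is
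\begin{equation}\label{e:Xeps}
dX^\eps=\eps^{-1}b_\eps(X^\eps/\eps)\,dt+dW\;,\qquad X^\eps(0)=x\;.
\end{equation}

We call a face \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(F1)] The closure $\Theta_F$ of $\pi_F(\Pi_F/\eps)$ does not depend on $\eps$.
\item[(F2)] There are arbitrarily large $\ell$ such that $\{\pi_F(y):y\perp\nu_F,\ |y|\le\ell\}$ is $\ell^{-\kappa}$-dense in the closure of $\pi_F(\nu_F^\perp)$. This is required for every $\kappa<1/2$ if $d\ge3$, and for some $\kappa>0$ if $d=2$.
\end{itemize}
The first property says that the interface is the same for all $\eps$. Both are trivially true in the setting of \cite{HM11}.

We will associate to each admissible face a vector $\gamma_F$ with $|\gamma_F\cdot\nu_F|<1$. Away from $J$, the limit solves
\begin{equation}\label{e:limit}
d\bar X=A(\bar X)^{1/2}\,dW+\sum_F\gamma_F\,dL^F\;.
\end{equation}
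Here $A=A_i$ in $\Omega_i$, and $L^F$ is the symmetric local time accumulated on $F$ by the signed distance to $\Pi_F$.

The exponent of a point $x\in J$ is defined by recursion on the codimension of $V_x$. Suppose that all junction points of $\CC_x$ outside $V_x$ have exponent less than $1$. (There are no such points if the codimension is two.) We will show that the diffusion in $\CC_x$ then has a scaling limit $\Prob^0$ on $\R^d\setminus V_x$. With $T_r$ the first time at which the distance to $V_x$ equals $r$, set
\begin{equation}\label{e:alpha}
p(K)=\inf_{\dist(v,V_x)=1}\Prob^0_v(T_K<T_{1/2})\;,\qquad \alpha_x=-\lim_{K\to\infty}\frac{\log p(K)}{\log K}\;.
\end{equation}
This number depends only on $\CC_x$, the $A_i$ and the $\gamma_F$.

\begin{thm}\label{t:main}
Fix a polycrystal in $\R^d$, $d\ge2$.
\begin{enumerate}
\item If the crystals $(\Gamma_i,b_i)$ are rotated by independent uniformly distributed rotations, then almost surely all faces are admissible.
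\item Suppose that all faces are admissible and that $\alpha_v<1$ for every $v\in J$ which is not a vertex. Then, for every initial point, $X^\eps$ converges in law in $C([0,\infty),\R^d)$ to a strong Markov process $\bar X$ which solves \eqref{e:limit} away from $J$. Its law depends only on the grains, the $A_i$ and the $\gamma_F$. Vertices with $\alpha_v\ge2$ are absorbing, and $\bar X$ spends zero time in $J$ until it reaches one of them.
\end{enumerate}
\end{thm}

In the plane every junction is a vertex. Hence \emph{every planar polycrystal homogenizes for almost every orientation of its crystals}. In dimension three there is one condition for each edge. The second result shows that the threshold $1$ cannot be raised.

\begin{thm}\label{t:super}
Consider a polycrystal whose grains are cones with apex $0$ and whose faces are admissible. Suppose that $0\in J$, that $V=V_0$ contains a unit vector $e$, that $\alpha=\alpha_0>1$, and that $\alpha_v<1$ for $v\in J\setminus V$. Let $b$ be any drift satisfying \eqref{e:b} with $\eps=1$. Then, for all sufficiently large $\lambda$, the solution to \eqref{e:X} with drift $b+\lambda e\,1_{\{\dist(\cdot,V)<1\}}$ satisfies
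\[
\lim_{t\to\infty}\frac{\log|X(t)|}{\log t}=\frac{\min(\alpha,2)}2\qquad\text{almost surely.}
\]
This drift again satisfies \eqref{e:b}, and the corresponding family $X^\eps$ is not tight.
\end{thm}

Section~\ref{s:super} contains examples on both sides of the threshold. Every exponent $\alpha>0$ occurs in $\R^3$, and three grains suffice to get $\alpha>1$.

\begin{remark}
For operators in divergence form, interfaces between incommensurate or random media are treated in \cite{BLL15,JR21}. There the transmission condition is known in advance, since the flux is continuous. For operators not in divergence form, the closest works are \cite{GS15,CK19}. They concern Neumann and oblique conditions on an irrational hyperplane cutting a \emph{single} periodic medium.

On the side of junctions, the model for $\alpha$ is the exponent of Varadhan and Williams \cite{VW85} for reflected Brownian motion in a wedge. The thresholds $2$ and $1$ appear there for absorption and for the semimartingale property \cite{Wil85}. Planar Brownian motion with membranes on rays is studied in \cite{AP09}, and passage times of random walks in a quadrant in \cite{AIM96}. The idea of proving uniqueness by induction over strata, through a loss of memory between concentric spheres, is due to Bass and Pardoux \cite{BP87}, see also \cite{TW93}. We adapt it to the microscopic processes.
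\end{remark}

\begin{remark}
We make no claim about non-admissible faces, nor about junctions of positive dimension with $\alpha$ exactly equal to $1$.
\end{remark}

Sections~\ref{s:tight} and~\ref{s:conv} deal with a single interface. The first provides tightness and a Harnack inequality, and the second identifies the limit and proves Theorem~\ref{t:main}(1). Section~\ref{s:junction} treats junctions and proves Theorem~\ref{t:main}(2). Theorem~\ref{t:super} is proved in Section~\ref{s:super}.

\section{Tightness and Harnack's inequality near an interface}\label{s:tight}

In this section and the next there is one face, and we drop the index $F$. Write $x=(y,z)\in\R^{d-1}\times\R$ and $X=(Y,Z)$. Let $\Sigma_h=\{|z|\le h\}$, and let $\tau_R$ be the hitting time of $\{|z|\ge R\}$. For $\theta\in\T$ we consider \eqref{e:X} with the drift
\[
b^\theta(x)=\beta(z,\theta+\pi(x))\;,
\]
and we denote its generator by $\CL$. All constants are uniform in $\theta$, which we often omit. For a ball $B$, the concentric ball with $k$ times its radius is written $kB$.

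Put $a=\eta+2$. An \emph{interface function} is a function $f^\theta(x)=f(z,\theta+\pi(x))$, where $f$ is bounded, measurable, uniformly Lipschitz in its second argument, and zero for $|z|>a$.

Let $g_\pm$ be the periodic correctors, which solve $(\frac12\Delta+b_\pm\cdot\nabla)g_\pm=-b_\pm$. Take smooth functions $\chi_\pm(z)$ equal to $0$ for $\pm z\le a-1$ and to $1$ for $\pm z\ge a$, and set $g(x)=\sum_\pm\chi_\pm(z)g_\pm(\theta_\pm+x)$. Then $\hat b=b+\CL g$ is an interface function, and
\begin{equation}\label{e:decomp}
X_t+g(X_t)=x+g(x)+M_t+\int_0^t\hat b(X_s)\,ds\;,\qquad dM=(I+\nabla g)(X)\,dW\;.
\end{equation}
Cutting off the second order correctors in the same way gives a matrix-valued function $\tilde g$, bounded together with its derivatives, such that
\[
\CL\tilde g=A-(I+\nabla g)(I+\nabla g)^T\quad\text{outside $\Sigma_a$.}
\]

\begin{thm}\label{t:tight}
Let $\eps_n\to0$, $\theta_n\in\T$, and suppose that the rescaled initial points converge to $x$. Then the processes $\eps_nX(t/\eps_n^2)$ are tight. So are $\eps_nM(t/\eps_n^2)$ and $\eps_n\int_0^{t/\eps_n^2}f(X_s)\,ds$ for any interface function $f$. Every joint limit satisfies
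\[
\bar X=x+\bar M+\bar U\;,\qquad\langle\bar M\rangle_t=\int_0^tA(\bar X_s)\,ds\;,
\]
with $\bar M$ a martingale, and $\bar X$ spends zero time on $\{z=0\}$. The limits of the integrals, among them $\bar U$, have finite variation and change only when $\bar Z=0$.
\end{thm}

This rests on the following bounds, which are close to those in \cite[Section~3]{HM11} and use no periodicity along the interface.

\begin{lem}\label{l:basic}
For $1\le h\le R$, $t\ge0$ and every $x$,
\begin{gather}
\E_x\int_0^{\tau_R}1_{\Sigma_h}(X_s)\,ds\le ChR\;,\qquad\E_x\int_0^t1_{\Sigma_h}(X_s)\,ds\le Ch\sqrt t\;,\label{e:occ}\\
\E_x\sup_{s\le\tau_R}|X_s-x|\le CR\;,\qquad\E_x\sup_{s\le t}|X_s-x|\le C\sqrt t\;.\label{e:disp}
\end{gather}
The mean exit time from a ball of radius $R$ is at most $CR^2$, and
\begin{equation}\label{e:sides}
\Prob_x(\pm Z_{\tau_R}>0)\ge c\qquad\text{for $x\in\Sigma_{R/2}$.}
\end{equation}
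\end{lem}

\begin{proof}
For bounded $R$ and $t$, everything follows from the boundedness of the drift and Girsanov's theorem. So let $R$ be large, and put $a'=a+2\|g\|_\infty+1$. Cut the path into trials which start in $\Sigma_a$, run until $|Z|=a'$, and end at the return to $\Sigma_a$ or at $\tau_R$. The first part of a trial has bounded mean duration, and it ends on a prescribed side with probability at least $c$. During the second part, $Z+g^d(X)$ is a martingale, where $g^d$ is the last component of $g$. By optional stopping, each trial ends on a prescribed side of $\partial\Sigma_R$ with conditional probability between $c/R$ and $C/R$. Also, $\Sigma_a$ is reached from $\Sigma_{R/2}$ before $\tau_R$ with probability at least $1/3$. This proves \eqref{e:sides}, and the first bound in \eqref{e:occ} for $h=a$.

Applying $\CL$ to $(z+g^d-z_0)^2+\tilde g_{dd}$ gives at least $c$ outside $\Sigma_a$, and at least $-C(1+|z_0|)$ inside. It\^o's formula then yields $\E_x\tau_R\le CR^2$ and the bound for balls. For large $h\le R/2$, use trials which run from $\Sigma_h$ to $\{|z|=2h\}$ and back. Each spends a mean time at most $Ch^2$ in $\Sigma_h$, and is the last one with probability at least $ch/R$. The remaining values of $h$ follow by monotonicity.

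The second bound in \eqref{e:occ} is trivial if $h\ge\sqrt t$. Otherwise take $R=C\sqrt t$. By Doob's inequality we can choose $C$ such that, from $\{|z|\ge R\}$, the process returns to $\Sigma_h\cup\Sigma_a$ within time $t$ with probability at most $1/2$. The first bound then applies a geometric number of times. Finally, \eqref{e:disp} follows from \eqref{e:decomp} and \eqref{e:occ}.
\end{proof}

We will use Kac's moment bound without further comment. It says that if $\sigma$ is an exit time or a fixed time and $\sup_x\E_x\int_0^\sigma|f(X_s)|\,ds\le m$, then the $k$th moment of this integral is at most $k!\,m^k$.

\begin{proof}[Proof of Theorem~\ref{t:tight}]
By \eqref{e:occ}, the time spent in $\Sigma_a$ during an interval of length $t$ has fourth moment at most $Ct^2$. Kolmogorov's criterion gives the tightness of the rescaled occupation time, which dominates the variation of all the integrals. The bracket of $M$ has a bounded density and $g$ is bounded, so tightness follows from \eqref{e:decomp}. The limit spends no time on the hyperplane by \eqref{e:occ}. Its bracket is identified by applying It\^o's formula to $\eps_n^2\tilde g(X)$.
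\end{proof}

We next give a criterion for Harnack's inequality, in a form that also applies to junctions. Consider any continuous strong Markov process on $\R^d$ which leaves bounded sets almost surely. A locally bounded Borel function $u$ is \emph{harmonic} in an open set $O$ if $u(x)=\E_xu(X_\sigma)$ for the exit time $\sigma$ of every open set with compact closure in $O$. We say that \emph{Harnack's inequality holds in $B$} if $\sup_Bu\le C\inf_Bu$ for all $u\ge0$ harmonic in $2B$.

\begin{lem}\label{l:harnack}
Let $V$ be a proper linear subspace of $\R^d$. Assume the following.
\begin{itemize}
\item[(i)] Harnack's inequality holds, with a uniform constant, in all balls $B$ such that $2B\cap V=\emptyset$.
\item[(ii)] There is $\Lambda\ge10$ such that, if $\dist(x',V)=r>0$ and $|x-x'|\le4r$, the process started at $x$ hits $\bar B(x',r/4)$ before leaving $B(x',\Lambda r)$ with probability at least $1/\Lambda$.
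\end{itemize}
Then Harnack's inequality holds in all balls, with a uniform constant.
\end{lem}

\begin{proof}
For $x,x'$ as in (ii) and $u\ge0$ harmonic in $B(x',2\Lambda r)$, the two assumptions give
\begin{equation}\label{e:cork}
u(x)\ge c\,u(x')\;.
\end{equation}
The assumptions are invariant under dilations and under translations along $V$. By chaining, it suffices to show that $\sup_{B(0,1)}u\le Cm$ when $u\ge0$ is harmonic in $B(0,10\Lambda)$ and $m=\inf_{B(0,1)}u$.

Join $x'\in B(0,2)\setminus V$ to a point at distance $2$ from $V$ by a segment normal to $V$. Using (i) along this segment and then \eqref{e:cork}, we get $u(x')\le C\dist(x',V)^{-q}m$ for some $q>0$.

Write $S(s)=\sup_{B(0,s)}u$. Let $1\le s<s'\le2$ and $t=(s'-s)/(4\Lambda)$. If $x\in B(0,s)$ and $\dist(x,V)<t$, choose $x'$ with $\dist(x',V)=t$ and $|x-x'|\le t$, and apply \eqref{e:cork} to $S(s')-u$. At the other points use the previous bound directly. This gives
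\[
S(s)\le(1-c)S(s')+C(s'-s)^{-q}m\;.
\]
Iterate along $s_j=2-\lambda^j$, where $\lambda<1$ and $\lambda^q>1-c$. Since $S(2)<\infty$, the result is $S(1)\le Cm$.
\end{proof}

The lemma applies to our process with $V=\{z=0\}$. Indeed, after multiplication by its invariant density, a centred periodic generator is a uniformly elliptic operator in divergence form with bounded, non-symmetric coefficients. So (i) follows from Moser's inequality \cite[Theorem~8.20]{GT01}, applied to this operator for large balls and to $\CL$ itself for balls of bounded radius. For bounded $r$, (ii) follows from Girsanov's theorem. For large $r$, \eqref{e:disp} and \eqref{e:sides} show that, with probability at least $c$, the process leaves $\Sigma_{10r}$ on the side of $x'$ before moving by $Cr$. The periodic invariance principle then takes it to $\bar B(x',r/4)$ with probability at least $c$.

\section{Convergence of the laws at an incommensurate interface}\label{s:conv}

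This section identifies the limit points obtained above.

\begin{thm}\label{t:flat}
Assume \emph{(F2)}, and let $\Theta$ be a coset of the closure of $\pi(\R^{d-1}\times\{0\})$. There is $\gamma\in\R^d$ with $|\gamma^d|<1$ such that the following holds. If $\eps_n\to0$, $\theta_n\in\Theta$ and the rescaled initial points converge to $x$, then $\eps_nX(t/\eps_n^2)$ converges in law to the unique weak solution of
\begin{equation}\label{e:flat}
d\bar X=A(\bar X)^{1/2}\,dW+\gamma\,dL\;,\qquad\bar X_0=x\;,
\end{equation}
where $L$ is the symmetric local time of $\bar Z$ at $0$.
\end{thm}

Fix an interface function $f$ and a large $R$, and set
\[
u(x)=u_R^\theta(x)=\E_x^\theta\int_0^{\tau_R}f^\theta(X_s)\,ds\;.
\]
Then $|u|\le CR$, and $\CL u=-f$ in $\Sigma_R$ with zero boundary values. In a ball of radius $r\ge1$, the function $u$ differs from a harmonic function by at most $Cr$, by \eqref{e:occ}. Harnack's inequality therefore gives $\osc_Bu\le(1-c)\osc_{2B}u+Cr$. Iterating, we find $\vartheta>0$ such that
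\begin{equation}\label{e:holder}
\osc_{B(0,r)}u\le CR\,(r/R)^\vartheta\;,\qquad1\le r\le R/2\;.
\end{equation}

The heart of the matter is the dependence of $u$ on $\theta$.

\begin{prop}\label{p:response}
Let $\mathrm{Lip}(x_0)$ be the Lipschitz constant of $\theta\mapsto u_R^\theta(x_0)$ on $\T$.
\begin{enumerate}
\item There is $s>0$ such that $\mathrm{Lip}(x_0)\le CR^{3/2-s}$ for all $x_0$.
\item If $d=2$, $\delta\in(0,1)$ and $x_0=(0,R^{1-\delta})$, then $\mathrm{Lip}(x_0)\le C_\delta R^{1+2\delta}$.
\end{enumerate}
\end{prop}

For generic lattices the best exponent available in (F2) is about $(d-1)/(d+1)$. The gain $s$ is thus exactly what is needed when $d=3$, and the second bound is needed when $d=2$. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:flat}]
If $d\ge3$, take $\kappa\in(\frac12-s,\frac12)$ and $\delta=\frac12$. If $d=2$, take $\kappa$ as in (F2) and $\delta<\min(\kappa,1)/2$. Let $\ell\to\infty$ along the values given by (F2), and set $R=\ell\log\ell$ and $x_0=(0,R^{1-\delta})$.

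For horizontal $y$ one has $u^\theta(x+y)=u^{\theta+\pi(y)}(x)$. Given $\theta,\theta'\in\Theta$, choose $|y|\le\ell$ such that $\theta+\pi(y)$ is within $\ell^{-\kappa}$ of $\theta'$. By \eqref{e:holder} and Proposition~\ref{p:response},
\[
|u^\theta(x_0)-u^{\theta'}(x_0)|\le|u^\theta(x_0)-u^\theta(x_0+y)|+\ell^{-\kappa}\,\mathrm{Lip}(x_0)=o(R)\;.
\]
For $|z|\le a$, we also have $u^\theta(y,z)=u^{\theta+\pi(y)}(x_0)+o(R)$ for all $y$, again by \eqref{e:holder}. Hence, along a subsequence of values of $R$, there is a constant $\bar f$ such that
\begin{equation}\label{e:fbar}
R^{-1}u_R^\theta(x)\to\bar f\qquad\text{uniformly in $\theta\in\Theta$ and $x\in\Sigma_a$.}
\end{equation}
Apply this to the components of $\hat b$ and call the limit $\gamma$. By \eqref{e:decomp}, $\gamma^d$ is the limit of $R^{-1}\E_0Z_{\tau_R}$. So $|\gamma^d|<1$ by \eqref{e:sides}.

Let $\phi=(\chi_+-\chi_-)(z+g^d)$ and $f_*=\CL\phi$. Then $f_*$ is an interface function and $\phi-|z|$ is bounded, so \eqref{e:fbar} holds for $f_*$ with limit $1$. It therefore holds for $f_0=\hat b-\gamma f_*$ with limit $0$.

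Cut the path into cycles which begin on hitting $\Sigma_a$ and end on reaching $\{|z|=R\}$. Let $N$ be the number of cycles begun before time $t$. The conditional mean of the time spent in $\Sigma_a$ during a cycle lies between $cR$ and $CR$, the lower bound coming from $\bar f_*=1$. By \eqref{e:occ}, it follows that $\E N\le C(1+\sqrt t/R)$. The integral of $f_0$ over a cycle has conditional mean $o(R)$, and that of $|f_0|$ has conditional second moment at most $CR^2$. By Doob's inequality,
\[
\E_x\sup_{t'\le t}\Bigl|\int_0^{t'}f_0(X_s)\,ds\Bigr|\le o(R)\,\E N+CR\,(\E N)^{1/2}\;.
\]
Letting $t\to\infty$ and then $R\to\infty$ shows that the left hand side is $o(\sqrt t)$, uniformly in $x$ and $\theta\in\Theta$.

Take a limit point as in Theorem~\ref{t:tight}, and let $L$ be the limit of the rescaled integral of $f_*$. We have just shown that $\bar U=\gamma L$. It\^o's formula for $\phi$ shows that $|\bar Z|-L$ is a martingale. By Tanaka's formula, $L$ is then the symmetric local time of $\bar Z$. So $\bar X$ solves \eqref{e:flat}.

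For uniqueness, rotate the driving noise so that $\bar Z$ is driven by its last component only. By \cite{LG84}, the equation $d\bar Z=\sigma(\bar Z)\,dW^d+\gamma^d\,dL$ has a pathwise unique solution if $|\gamma^d|<1$ and $\sigma$ has bounded variation and is bounded away from zero. Given $\bar Z$, the process $\bar Y$ is an explicit integral.
\end{proof}

We turn to Proposition~\ref{p:response}. Let $\mu=\mu^\theta$ be the expected occupation measure of the process started at $x_0$ and stopped at $\tau_R$. Changing $\theta$ changes the drift everywhere. The next lemma shows that only a neighbourhood of the interface matters.

\begin{lem}\label{l:shift}
Cover $\Sigma_{a+2}$ by unit balls $B$ which are centred in it and have bounded overlap. Then
\[
\mathrm{Lip}(x_0)\le CR+C\sup_{\theta\in\T}\sum_B\mu^\theta(B)\osc_{2B}u^\theta\;.
\]
\end{lem}

\begin{proof}
Let $\xi=(\xi_+,\xi_-)$ be a unit vector and $\theta'=\theta+t\xi$. It\^o's formula gives
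\[
u^{\theta'}(x_0)-u^\theta(x_0)=\int\bigl((b^{\theta'}-b^\theta)\cdot\nabla u^\theta+f^{\theta'}-f^\theta\bigr)\,d\mu^{\theta'}\;.
\]
By local elliptic estimates, $|\nabla u|\le CR$. For fixed $R$, Girsanov's theorem shows that $\mu^{\theta'}\to\mu^\theta$ in total variation as $t\to0$.

Divide by $t$ and split the integral with the cutoffs $\psi_\pm(z)=\chi_\pm(z\mp2)$. In the limit, the part weighted by $1-\psi_+-\psi_-$ is bounded by $C\int_{\Sigma_{a+2}}(1+|\nabla u|)\,d\mu$. On the support of $\psi_\pm$ the drift is merely translated, and $\CL u=0$. The corresponding part therefore converges to
\[
\int\psi_\pm\,\bigl((\xi_\pm\cdot\nabla)b\bigr)\cdot\nabla u\,d\mu=-\int\psi_\pm\,\CL(\xi_\pm\cdot\nabla u)\,d\mu\;.
\]
By It\^o's formula, $|\int\CL(\psi_\pm\,\xi_\pm\cdot\nabla u)\,d\mu|\le2\|\nabla u\|_\infty\le CR$. The commutator with $\psi_\pm$ is supported in $\{a+1\le|z|\le a+2\}$, where it is bounded by $C(|\nabla u|+|\nabla^2u|)$.

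On each ball $B$, interior estimates bound $|\nabla u|$ by $C(1+\osc_{2B}u)$. The same bound holds for $|\nabla^2u|$ on $B\cap\{|z|\ge a+1\}$, where the coefficients are smooth. Since $\mu(\Sigma_{a+3})\le CR$, this bounds all Dini derivatives of the continuous function $\theta\mapsto u^\theta(x_0)$ as claimed.
\end{proof}

Define the energy of a set $O$ by $\CE(O)=\int_O(1+|\nabla u|^2)\,d\mu$. It\^o's isometry and \eqref{e:occ} give
\begin{equation}\label{e:total}
\CE(\Sigma_R)=\E\tau_R+\E\Bigl(\int_0^{\tau_R}f(X_s)\,ds-u(x_0)\Bigr)^2\le CR^2\;.
\end{equation}
We want to show that very little of this energy sits near the interface. For a ball $B$, call a \emph{passage} a stretch of path which begins on hitting $\bar B$ and ends on leaving $2B$. Let $N(B)$ be the expected number of successive passages before $\tau_R$.

\begin{lem}\label{l:balls}
If $B$ has radius $r\ge1$ and $4B\subset\Sigma_R$, then $N(B)$ is comparable to $r^{-2}\mu(B)$, and $\mu(2B)\le C\mu(B)$. Furthermore,
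\begin{equation}\label{e:CP}
\CE(B)\le C\,\frac{\mu(B)}{r^2}(r+\osc_{2B}u)^2\;,\qquad\frac{\mu(B)}{r^2}(r+\osc_Bu)^2\le C\,\CE(2B)\;.
\end{equation}
\end{lem}

\begin{proof}
A passage has mean duration at most $Cr^2$. It hits $\frac14B$ with probability at least $c$. For bounded $r$, this follows from Girsanov's theorem. For large $r$, pick a ball $B'$ of radius $r/100$ with $3B'\subset\frac14B\setminus\Sigma_a$. The periodic invariance principle bounds the probability of hitting $B'$ from below on $\partial(2B')$, and Harnack's inequality carries this bound to the rest of $\bar B$. By \eqref{e:disp}, a passage thus spends a mean time at least $cr^2$ in $\frac12B$. Hence $\mu(B)\le Cr^2N(B)\le C\mu(\frac12B)$. Applied to $B$ and to $2B$, this gives the first two claims.

Let $\sigma$ be the exit time from $2B$. For $x\in\bar B$, set
\[
e(x)=\E_x\int_0^\sigma|\nabla u(X_s)|^2\,ds=\E_x\Bigl(u(X_\sigma)-u(x)+\int_0^\sigma f(X_s)\,ds\Bigr)^2\;.
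\]
The last integral has second moment at most $Cr^2$, so $e(x)\le C(r+\osc_{2B}u)^2$. Conversely, for $x'\in B$, Harnack's inequality gives
\begin{align*}
|u(x')-u(x)|^2&\le2\,\E_{x'}\bigl(u(X_\sigma)-u(x)\bigr)^2+Cr^2\\
&\le C\,\E_x\bigl(u(X_\sigma)-u(x)\bigr)^2+Cr^2\le C\bigl(e(x)+r^2\bigr)\;.
\end{align*}
Summing over passages proves \eqref{e:CP}.
\end{proof}

The next step controls oscillations across the interface by oscillations away from it. Given $h$ and a constant $K\ge10$, tile $\R^{d-1}$ by cubes $Q$ of side $Kh$. Let $B_Q\subset\R^d$ be the ball of radius $Kh$ around the centre of $Q$, and let $\omega_Q$ be the oscillation of $u$ over $3Q\times[-8h,8h]$. Let $\CB_h$ be a cover of $\{4h\le|z|\le8h\}$ by balls of radius $h$ which are centred in this set and have bounded overlap.

\begin{lem}\label{l:absorb}
One can fix $K$ such that, for $q\in\{1,2\}$ and $1\le h\le cR$,
\[
\sum_Q\mu(B_Q)(h+\omega_Q)^q\le C\sum_{B\in\CB_h}\mu(B)(h+\osc_Bu)^q\;.
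\]
\end{lem}

\begin{proof}
Until $K$ is fixed, constants do not depend on it. Let $U_\pm=5Q\times\pm[4h,8h]$, let $c_\pm$ be a value taken by $u$ on $U_\pm$, and set $D_Q=h+\osc_{U_+}u+\osc_{U_-}u$. Let $\omega_Q^*$ be the oscillation of $u$ over the box $5Q\times[-8h,8h]$.

Start the process at $x\in3Q\times[-8h,8h]$ and stop it on leaving that box. By \eqref{e:disp}, it leaves through the lateral boundary with probability at most $C/K$. Therefore
\[
\Bigl|u(x)-\sum_\pm c_\pm\Prob_x(\pm Z_{\tau_{8h}}>0)\Bigr|\le C(D_Q+\omega_Q^*/K)\;.
\]
Take $x$ at height $4h$, so that $|u(x)-c_+|\le D_Q$. By \eqref{e:sides}, $|c_+-c_-|$ obeys the same bound. Consequently $\omega_Q\le C(D_Q+\omega_Q^*/K)$.

Now $\omega_Q^*$ is at most twice the largest $\omega_{Q'}$ over the cubes $Q'$ touching $Q$. For such cubes $\mu(B_Q)\le C\mu(B_{Q'})$ by Lemma~\ref{l:balls}, provided that $Kh/R$ is small. Hence
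\[
\sum_Q\mu(B_Q)\,\omega_Q^q\le C\sum_Q\mu(B_Q)D_Q^q+CK^{-q}\sum_Q\mu(B_Q)\,\omega_Q^q\;.
\]
All sums are finite, and we fix $K$ so that the last one can be absorbed. Finally, each $U_\pm$ is connected and is covered by a bounded number of balls of $\CB_h$. Their measures are comparable to $\mu(B_Q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:response}(1)]
We use Widman's hole-filling trick \cite{Wid71}. Cover $\Sigma_h$ by balls of radius $h$. Apply the first bound in \eqref{e:CP}, then Lemma~\ref{l:absorb} with $q=2$, then the second bound in \eqref{e:CP}. This gives
\[
\CE(\Sigma_h)\le Ch^{-2}\sum_Q\mu(B_Q)(h+\omega_Q)^2\le C\,\CE(\Sigma_{10h}\setminus\Sigma_h)\;.
\]
So $\CE(\Sigma_h)\le(1-c)\CE(\Sigma_{10h})$ for $1\le h\le cR$. With \eqref{e:total}, we get $\CE(\Sigma_{a+6})\le CR^{2-2s}$ for some $s\in(0,\frac12)$. By Cauchy--Schwarz and \eqref{e:CP}, the sum in Lemma~\ref{l:shift} is at most $C\mu(\Sigma_{a+3})^{1/2}\CE(\Sigma_{a+6})^{1/2}\le CR^{3/2-s}$.
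\end{proof}

In the plane, almost nothing is lost from one scale to the next. We prove this by compactness, in the spirit of \cite{AL87}. Conjugate harmonic functions are a familiar tool for oblique reflection in the plane, see \cite{BCMR17}.

\begin{lem}\label{l:plane}
Let $d=2$. There is $C$ such that for every large $n$ there is $h_n$ with the following property. Let $h\ge h_n$, let $D$ be a disc of radius $nh/2$ centred on $\{z=0\}$, and let $v$ be harmonic in $10D$ with values in $[0,1]$. Let $\mu_x$ be the occupation measure of the process started at $x\in\partial(4D)$ and stopped on leaving $8D$. Then
\[
h^{-2}\sum_{B\in\CB_h,\ B\subset D}\mu_x(B)\osc_Bv\le C\log n\;.
\]
\end{lem}

\begin{proof}
Fix $n$, let $h\to\infty$, and rescale so that $D$ is the unit disc. Along a subsequence the balls $B$ converge, and $v$ converges locally uniformly by Harnack's inequality. The process converges to some $\bar X=x+\bar M+\bar U$ as in Theorem~\ref{t:tight}. Let $\sigma$ be the exit time of $\bar X$ from a disc of radius in $(8,9)$, chosen so that $\sigma$ is almost surely a continuous functional of the path. By Lemma~\ref{l:basic}, both $\sigma$ and the variation of $\bar U$ on $[0,\sigma]$ have mean at most $C$. The limit $v$ solves the homogenized equation on each side of the line, and $v(\bar X_{t\wedge\sigma})$ is a martingale. It suffices to prove the bound for these limits, with a constant independent of $n$.

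\smallskip\noindent\emph{Reduction to harmonic functions.}
Make a linear change of variables in each half-plane which fixes the line $\{z=0\}$ pointwise and turns $A_\pm$ into $\lambda_\pm I$. By Tanaka's formula, this preserves the properties just listed. For $z>0$, let $v_\pm(y,z)=v(y,\pm z)$, and let $G_\pm(y,z)$ be $\lambda_\pm$ times the density at $(y,\pm z)$ of the occupation measure up to time $\sigma$. By Weyl's lemma, $G_\pm$ is a non-negative classical harmonic function on a fixed rectangle $(-3,3)\times(0,c_0)$, and its integral is at most $C$. Standard properties of positive harmonic functions give, on any smaller rectangle,
\begin{equation}\label{e:G}
\int G_\pm(y,t)\,dy\le C\;,\qquad|\nabla G_\pm(y,t)|\le Ct^{-1}G_\pm(y,t)\le Ct^{-3}\;.
\end{equation}
Put $G=G_++G_-$. We claim that, for small $t$,
\begin{equation}\label{e:log}
\int_{-2}^2\bigl(G\,|\nabla v_\pm|\bigr)(y,t)\,dy\le C\log(1/t)\;.
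\end{equation}
This implies the lemma. Indeed, the balls now have size of order $1/n$ and lie at heights of order $1/n$. By Harnack's inequality and interior estimates, $\mu_x(B)\osc_Bv$ is at most $C/n$ times the integral of $G|\nabla v_\pm|$ over the image of $2B$. Summing over $B$ gives $Cn^{-2}\log n$, as required.

\smallskip\noindent\emph{A boundary identity.}
Let $\zeta(dy)=\E\int_0^\sigma1_{\{\bar Y\in dy\}}\,d\bar U^1$. This is a signed measure of total variation at most $C$. Take $\varphi\in C_c^\infty(-\frac52,\frac52)$ and put $\Phi(y,z)=\varphi(y)\chi(z)$, where $\chi$ is an even cutoff equal to $1$ near $0$ and supported in $(-c_0,c_0)$. Let $w$ be either $1$ or $v$. Then $w\Phi$ vanishes at $\bar X_0$ and at $\bar X_\sigma$. Since $\bar X$ spends no time on the line, the covariation of $w(\bar X)$ and $\Phi(\bar X)$ does not charge it. It\^o's product rule gives
\[
0=\sum_\pm\frac12\int_{z>0}G_\pm\,\Delta(w_\pm\Phi)+\int w(y,0)\varphi'(y)\,\zeta(dy)\;.
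\]
The integrals converge absolutely because $\int G_\pm|\nabla v_\pm|^2\le1$. Green's formula on $\{z>t\}$ turns this into
\begin{equation}\label{e:green}
\lim_{t\to0}\sum_\pm\int\varphi(y)\,\bigl(w_\pm\partial_zG_\pm-G_\pm\partial_zw_\pm\bigr)(y,t)\,dy=-2\int w\varphi'\,d\zeta\;.
\end{equation}

Let $\tilde G$ be a harmonic conjugate of $G$, so that $\partial_zG=-\partial_y\tilde G$ and $\partial_yG=\partial_z\tilde G$. For $w=1$, \eqref{e:green} says that $\int\varphi'\tilde G(\cdot,t)\to-2\int\varphi'\,d\zeta$. By \eqref{e:G}, the $t$-derivative of $\int\varphi\,\tilde G(\cdot,t)$ is bounded. We can therefore fix the additive constant in $\tilde G$ so that $\tilde G(\cdot,t)\to-2\zeta$ as distributions, and then $|\tilde G|\le Ct^{-2}$. By reflection, $\tilde G$ differs from the Poisson integral of $-2\zeta$ by a function which is smooth up to the line and vanishes there. As $v$ is continuous, it follows that
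\begin{equation}\label{e:cancel}
\lim_{t\to0}\int\varphi'(y)\,(v_+\tilde G)(y,t)\,dy=-2\int v\varphi'\,d\zeta\;.
\end{equation}

Now take $w=v$. The bounded harmonic function $v_--v_+$ vanishes on the line. So it is $O(z)$ and has a bounded gradient. By \eqref{e:G}, replacing $v_-$ by $v_+$ in \eqref{e:green} causes an error of at most $C\|\varphi\|_\infty$. After this replacement, integrate by parts in $y$ and use \eqref{e:cancel}. The terms containing $\zeta$ cancel, which leaves
\begin{equation}\label{e:imH}
\limsup_{t\to0}\Bigl|\int\varphi(y)\,\bigl(\tilde G\,\partial_yv_+-G\,\partial_zv_+\bigr)(y,t)\,dy\Bigr|\le C\|\varphi\|_\infty\;.
\end{equation}

\smallskip\noindent\emph{Proof of the claim.}
The function $H=(G+i\tilde G)(\partial_yv_+-i\partial_zv_+)$ is holomorphic in $y+iz$, and $|H|\le Cz^{-3}$. It therefore has distributional boundary values. By \eqref{e:imH}, their imaginary part is a measure of total variation at most $C$ on $(-\frac52,\frac52)$. Let $H_0$ be the Cauchy integral of this measure, normalised so that $H-H_0$ has real boundary values. Then $\int_{-2}^2|H_0(y,t)|\,dy\le C\log(1/t)$.

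By reflection, $H-H_0$ extends holomorphically across the interval, with the bound $C|z|^{-3}$. The subharmonic function $|H-H_0|^{1/4}$ then has integral at most $C$, so it is bounded by a constant near $[-2,2]$. Since $G|\nabla v_+|\le|H|$, this proves \eqref{e:log} for $v_+$. The same argument applies to $v_-$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:response}(2)]
Set $S(h)=h^{-2}\sum_Q\mu(B_Q)(h+\omega_Q)$, and let $h_n\le h\le cR^{1-\delta}/n$. Take discs $D$ of radius $nh/2$, centred on the line at spacing $nh/4$. Each ball of $\CB_h$ lies in one of them, and $x_0\notin8D$.

On $10D$ we have $u=v+O(nh)$, where $v$ is the harmonic function with the same boundary values. Its oscillation is at most $\omega_{Q'}$, where $Q'$ is the cube \emph{of scale $nh$} containing the centre of $D$. On $D$, the measure $\mu$ is a superposition of measures $\mu_x$ with total weight $N(4D)\le C(nh)^{-2}\mu(B_{Q'})$. Lemma~\ref{l:absorb} with $q=1$, Lemma~\ref{l:plane} and \eqref{e:occ} give
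\[
S(h)\le C\log n\;S(nh)+Cnh^{-1}\mu(\Sigma_{9h})\le C\log n\;S(nh)+CnR\;.
\]
Fix $n$ with $C\log n\le n^\delta$. Since $|u|\le CR$, \eqref{e:occ} shows that $S(h)\le CR^2/h$. Iterating from $h_n$ up to a scale of order $R^{1-\delta}$, we obtain $S(h_n)\le C_\delta R^{1+2\delta}$. We may assume that $h_n\ge a+4$. The sum in Lemma~\ref{l:shift} is then at most $C_\delta S(h_n)$.
\end{proof}

It remains to check that admissibility is generic.

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Fix a face. Let $O_\pm$ be the two rotations and $P$ the orthogonal projection onto $\nu^\perp$. A non-trivial character of $\T$ is given by a pair $(k,l)\ne0$ of vectors in the dual lattices. Its frequency along the face is $\xi=P(O_+k+O_-l)$. Put $N=\max(|k|,|l|)$, and suppose for instance that $N=|k|$.

The variable $PO_+k/N$ has density $c(1-|y|^2)^{-1/2}$ on the unit ball of $\R^{d-1}$, which belongs to $L^q$ for every $q<2$. If $|l|\le N/2$, then $\xi/N$ has a bounded density on $\{|y|<1/4\}$. Otherwise, by Young's inequality, its density is bounded in $L^q$ for every finite $q$. In both cases, for $\tau>0$ and large $N$,
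\[
\Prob(|\xi|\le N^{-\tau})\le C_qN^{-(1+\tau)(d-1)(1-1/q)}\;.
\]
This is summable over $(k,l)$ if $\tau>(d+1)/(d-1)$ and $q$ is large. By Borel--Cantelli, almost surely $|\xi|\ge cN^{-\tau}$ for all $(k,l)\ne0$.

Let $\tau'>\tau$ and $\delta=\ell^{-1/\tau'}$. Take a smooth bump function of radius $\delta$ and mean one around any point of $\T$. Average it over $\{\pi(y):y\perp\nu,\ |y|\le\ell\}$ against a smooth probability density of width $\ell$. The character $(k,l)$ contributes at most $C_j(1+\delta N)^{-j}(1+\ell N^{-\tau})^{-j}$, for any $j$. The average therefore tends to $1$, uniformly in the centre of the bump. So the orbit piece is $\delta$-dense in $\T$ for all large $\ell$. This gives (F1), with $\Theta=\T$. It also gives the density required in (F2) for every $\kappa<(d-1)/(d+1)$, which is enough in all dimensions.
\end{proof}

\section{Uniqueness and characterisation of the limit at the junctions}\label{s:junction}

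Let $\CC$ be one of the finitely many tangent cones of the polycrystal, and let $V$ be its subspace of invariant directions. From now on we write $x=(y,z)\in V\times V^\perp$ and $X=(Y,Z)$, and $T_r$ is the first time at which $|Z|=r$.

Let $\CD(\CC)$ be the class of drifts obtained as follows. Apply \eqref{e:b} to $\CC$ with $\eps=1$, after shifting the arguments of all $b_i$ and $\pi_F$ by one vector $\xi$ such that $\pi_F(\xi)\in\Theta_F$ for each face $F$ of $\CC$. Near the junctions the drift is arbitrary, subject to a bound which is fixed once and for all. This class is invariant under translations along $V$.

We call $B(x,r)$ a \emph{chart} if the polycrystal coincides with $x+\CC_x$ on $B(x,2r)$. In that case, by (F1), $b_\eps(x/\eps+\cdot)$ agrees on $B(0,r/\eps)$ with a member of $\CD(\CC_x)$ once $\eps$ is small. The same is true for a chart of a cone $\CC$, with any member of $\CD(\CC)$ in place of $b_\eps$.

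We say that $\CC$ is \emph{good} if there are laws $(\bar\Prob_x)_{x\in\R^d}$ with the following property. For all $b_n\in\CD(\CC)$, $\eps_n\to0$ and $x_n\to x$, the solutions $X^n$ of \eqref{e:Xeps} with data $b_n,\eps_n,x_n$ converge in law to $\bar\Prob_x$. By a diagonal argument, $x\mapsto\bar\Prob_x$ is then continuous. The limit is therefore a strong Markov process. It is invariant under diffusive scaling and under translations along $V$. We say that $\CC$ is \emph{regular} if, in addition, the limit leaves bounded sets and satisfies Harnack's inequality uniformly in all balls.

Cones of codimension zero are regular. So are those of codimension one, by Theorem~\ref{t:flat} and Lemma~\ref{l:harnack}, since assumption (ii) of that lemma passes to the limit. The induction step is the following.

\begin{thm}\label{t:cone}
Suppose that $V$ has codimension at least two and that the tangent cones of $\CC$ at all points outside $V$ are regular. Then the exponent $\alpha$ in \eqref{e:alpha} exists.
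\begin{enumerate}
\item If $\alpha<1$, then $\CC$ is regular and the limit spends zero time on $V$.
\item If $V=\{0\}$ and $\alpha<2$, then $\CC$ is good and the limit spends zero time at $0$.
\item If $V=\{0\}$ and $\alpha\ge2$, then $\CC$ is good and $0$ is absorbing.
\end{enumerate}
In each case, the limit is determined by the limits for the tangent cones outside $V$.
\end{thm}

We begin by assembling local limits.

\begin{lem}\label{l:patch}
If all tangent cones of a polycrystal are good, then $X^\eps$ converges in law. The limit is the continuous strong Markov process which agrees in each chart with the limit for the corresponding cone.

In the setting of Theorem~\ref{t:cone}, the limits in the charts define a process $\Prob^0$ on $\R^d\setminus V$, up to the time $T_0=\lim_{\rho\to0}T_\rho$. If $0<\rho\le|z_n|\le r\le\infty$ and $x_n\to x$, then $X^n$ stopped at $T_\rho\wedge T_r$ converges in law to the corresponding stopped process under $\Prob_x^0$, jointly with the stopping time.
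\end{lem}

\begin{proof}
If a cone and all its tangent cones are good, then
\begin{equation}\label{e:slow}
\lim_{t\to0}\sup_x\bar\Prob_x\Bigl(\sup_{s\le t}|X_s-x|\ge1\Bigr)=0\;.
\end{equation}
For bounded $z$ this follows from continuity in $x$ and translation invariance. For large $z$, the ball $B(x,2)$ lies in a chart of smaller codimension, and we use induction.

In the first case, there is $\delta>0$ such that every ball of radius $\delta$ lies in a chart. To see this, consider the finitely many hyperplanes bounding the polyhedra, and the balls $B(x,\Lambda^j\delta)$ for a large constant $\Lambda$. For some bounded $j$, two consecutive balls meet the same hyperplanes. If $\delta$ is small, these hyperplanes have a common point within $C\Lambda^j\delta$ of $x$, which is the centre of a suitable chart. In the second case, compactness and scaling give such a $\delta$ for balls centred in $\{|z|\ge\rho/2\}$, with charts centred outside $V$.

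Now cut the path into steps. Each step ends on leaving a ball around its starting point, and the radii are independent and uniform in $[\delta/4,\delta/2]$. At a given path, the exit time from a ball is a continuous functional for all but countably many radii. So one step converges in law, jointly with its duration in $[0,\infty]$, whenever its starting point converges. By the strong Markov property, the same holds for any finite number of steps. By \eqref{e:slow}, the number of steps before a given time is tight. This proves the first statement. It also constructs $\Prob^0$ and gives convergence until the path is well inside $\{|z|<\rho\}$.

It remains to see that $T_\rho$ and $T_r$ are almost surely continuous functionals under $\Prob^0$. By Harnack's inequality, the limit for a regular cone hits every ball with positive probability. By scaling and Blumenthal's law, this process started at the apex enters every open circular cone immediately. Applied in a chart centred at $X_{T_\rho}$, this shows that the path crosses $\{|z|=\rho\}$ as soon as it touches it. The same goes for $r$.
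\end{proof}

Harnack's inequality holds for $\Prob^0$ in each chart. By chaining, compactness and scaling, it holds uniformly in all balls $B$ with $2B\cap V=\emptyset$. In the grains, $\Prob^0$ is a non-degenerate Brownian motion. So from any point of a connected open set $O\subset\R^d\setminus V$, any ball in $O$ is hit before leaving $O$ with positive probability.

The spheres of $V^\perp$ are connected, so $p(K)>0$. The strong Markov property and scaling give $p(KK')\ge p(K)p(K')$. By Fekete's lemma, the limit in \eqref{e:alpha} exists in $[0,\infty)$, and
\begin{equation}\label{e:fekete}
p(K)\le K^{-\alpha}\qquad\text{for $K\ge2$.}
\end{equation}

The next two lemmas concern the unscaled process, uniformly over $b\in\CD(\CC)$. The \emph{size} of the path up to a time $T$ is $\sup_{s\le T}|X_s-X_0|+\sqrt T$. It is subadditive under concatenation.

\begin{lem}\label{l:annulus}
For each $K\ge2$ there is $R_K$ such that the following hold for $R\ge R_K$, with $c$ and $C$ independent of $K$.
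\begin{enumerate}
\item If $R/2\le|z|\le KR$, the size of the path up to $T_{R/2}\wedge T_{KR}$ has $L^q$ norm at most $C_{K,q}R$, for every finite $q$.
\item If $|z|=R$, then $\frac12p(K)\le\Prob_x(T_{KR}<T_{R/2})\le Cp(K)$.
\item If $|z|=R$, then $\Prob_x(T_{R/2}\wedge T_{2R}\ge cR^2)\ge\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $y=0$. Lemma~\ref{l:patch} then gives convergence to $\Prob^0$ as $R\to\infty$, uniformly over the drift and over the compact set of rescaled starting points. This gives (3). It also gives (2), where the upper bound uses Harnack's inequality on the unit sphere. Finally, $\Prob^0$ can leave the closed annulus from each of its points. By compactness there is $\Lambda$ such that, from every point of the annulus, the size of the path up to the exit is at most $\Lambda R$ with probability at least $1/\Lambda$. Iterating this proves (1).
\end{proof}

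\begin{lem}\label{l:trap}
Let $R\ge1$ and $|z|\le R$. If $\alpha<2$, then $\E_xT_R\le CR^2$. If $\alpha<1$, then $\E_x\sup_{s\le T_R}|X_s-x|\le CR$.
\end{lem}

\begin{proof}
Let $m_2(R)$ and $m_1(R)$ be the suprema of the two expectations over drifts and starting points. They increase with $R$, and they are finite because the drift is bounded. To reach radius $KR$, the process alternates between going out to radius $R$ and running until $T_{R/2}\wedge T_{KR}$. By Lemma~\ref{l:annulus}(2), the mean number of rounds is at most $3/p(K)$. Hence
\[
m_j(KR)\le\frac3{p(K)}\bigl(m_j(R)+C_KR^j\bigr)\;,\qquad R\ge R_K\;.
\]
If $\alpha<j$, choose $K$ with $3/p(K)\le K^j/2$ and iterate.
\end{proof}

The last ingredient is that the process forgets how it left the core.

\begin{lem}\label{l:forget}
There are $C$ and $\vartheta>0$ such that for $0<\rho<r/8$ there is a probability measure $m_{\rho,r}$ on $\{|z|=r\}\subset V^\perp$, determined by $\Prob^0$, with the following property. If $|z_n|\le\rho$, every limit point of the laws of $Z^n_{T_r}$ is within $C(\rho/r)^\vartheta$ of $m_{\rho,r}$ in total variation.
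\end{lem}

\begin{proof}
For a Borel subset $E$ of the sphere, let $h_E(z)=\Prob_z^0(Z_{T_r}\in E,\ T_r<T_{\rho/2})$. Let $h$ be this function when $E$ is the whole sphere. Denote by $m_-(s)$ and $m_+(s)$ the infimum and supremum of $h_E/h$ over $\{|z|=s\}$.

By the strong Markov property at $T_s$, the harmonic functions $h_E-m_-(s)h$ and $m_+(s)h-h_E$ are non-negative on $\{\rho/2<|z|<s\}$. For $2\rho\le s\le r$, apply Harnack's inequality on $\{|z|=s/2\}$ to both of them and to $h$. This gives
\[
m_+(s/2)-m_-(s/2)\le(1-c)\bigl(m_+(s)-m_-(s)\bigr)\;.
\]
So the conditional laws $\Prob_z^0(Z_{T_r}\in\cdot\,|\,T_r<T_{\rho/2})$, for $|z|=\rho$, are within $C(\rho/r)^\vartheta$ of each other. Let $m_{\rho,r}$ be one of them.

Decompose the path of $X^n$ according to its successive attempts to go from radius $\rho$ to radius $r$ without reaching radius $\rho/2$. The law of $Z^n_{T_r}$ is then a mixture of the corresponding conditional laws for $X^n$. These converge weakly to those of $\Prob^0$, uniformly in the starting point. A ball in total variation is convex and weakly closed, so the claim follows.
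\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone}]
Consider cases (1) and (2) together. Fix a time horizon $t$ and numbers $0<8\rho<r<1/2$, with $r<|z|$ if the limiting initial point has $z\ne0$. Cut the path of $X^n$ into alternating stretches. A \emph{trapped} stretch runs from a visit to $\{|z|\le\rho\}$ until $T_r$. A \emph{free} stretch runs from there until $T_\rho$. The first stretch is free if $z\ne0$.

Let $n$ be large. By Lemma~\ref{l:annulus}, a free stretch starting at radius $r$ reaches radius $1$ with conditional probability at least $p(1/r)/2$. It then lasts longer than $t+1$ with probability at least $c_t$, as one sees by going out to a large fixed radius. So the number $N$ of trapped stretches before the first such long stretch satisfies $\E N\le C_t/p(1/r)$.

Let $\Delta$ be the total duration of these trapped stretches, plus the sum of the maximal displacements of $Y^n$ during each of them, plus $Nr^2$. By Lemma~\ref{l:trap} and Wald's inequality,
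\begin{equation}\label{e:Delta}
\limsup_{n\to\infty}\E\Delta\le\frac{C_t\,r^j}{p(1/r)}=r^{j-\alpha+o(1)}\;.
\end{equation}
Here $j=1$ in case (1), and $j=2$ in case (2), where there is no $Y$. The bound does not depend on $\rho$, and it tends to $0$ with $r$.

For fixed $r$ and $\rho$, the increments of the free stretches are tight by Lemma~\ref{l:patch}, and so is $N$. On $[0,t+1]$, the modulus of continuity of $X^n$ is at most $2r+2\Delta$ plus twice the sum of the moduli of the free stretches. With \eqref{e:Delta}, this proves that $X^n$ is tight.

Define $\tilde X^n$ by replacing each trapped stretch with a segment of duration $r^2$, along which $Y$ is constant and $Z$ moves linearly between the same endpoints. The free stretches keep their increments. By \eqref{e:Delta} and tightness, $\sup_{s\le t}|X^n_s-\tilde X^n_s|$ is small in probability when $r$ is small and $n$ is large, whatever the value of $\rho$.

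Let $\mathbb Q_x^{\rho,r}$ be the law of the process built in the same way from free stretches of law $\Prob^0$, where the value of $Z$ at the end of each segment is drawn independently from $m_{\rho,r}$. Apply Lemmas~\ref{l:patch} and~\ref{l:forget} to the successive stretches. They show that every limit point of the laws of $\tilde X^n$ on $[0,t]$ is within $C_t(\rho/r)^\vartheta/p(1/r)$ of $\mathbb Q_x^{\rho,r}$.

Choose first $r$ and then $\rho$ small. Every limit point of the laws of $X^n$ is then as close as we like to $\mathbb Q_x^{\rho,r}$ in the Prokhorov metric. Since $\mathbb Q_x^{\rho,r}$ does not involve $(b_n,\eps_n,x_n)$, there is only one limit point, and it is determined by $\Prob^0$. So $\CC$ is good. The time spent in $\{|z|<\rho\}$ before $t$ is at most $\Delta$, so the limit spends no time on $V$.

In case (1) we must also check regularity. Lemma~\ref{l:trap} passes to the limit. So the limit leaves bounded sets, and from $\{|z|\le5r\}$ it reaches radius $6r$ before moving by $Cr$ with probability at least $1/2$. From there, a Harnack chain in $\R^d\setminus V$ gives assumption (ii) of Lemma~\ref{l:harnack}. Assumption (i) was noted above.

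We turn to case (3). It suffices to show that, for all $r,t>0$,
\begin{equation}\label{e:stuck}
\lim_{\rho\to0}\limsup_{n\to\infty}\sup_{|x|\le\rho}\Prob^n_x(T_r\le t)=0\;,
\end{equation}
where $\Prob^n$ is the law of $X^n$. Indeed, with high probability $X^n$ then stays within $2r$ of $X^n$ stopped at $T_\rho$. By Lemma~\ref{l:patch}, it converges to the process $\Prob^0$ absorbed at $0$.

By scaling we take $r=1$. Fix $\delta>0$, and let $s=4^{-j}\ge\rho$ with $j\ge1$. Consider the successive attempts which start at radius $s$ and end at $T_{s/2}\wedge T_1$. For large $n$, Lemma~\ref{l:annulus}(2) and \eqref{e:fekete} show that each reaches radius $1$ with conditional probability at most $Cs^2$. So the first $\lfloor\delta s^{-2}\rfloor$ attempts all fail, except with probability $C\delta$. By Lemma~\ref{l:annulus}(3), each spends a time at least $cs^2$ in $\{s/2<|z|<2s\}$ with conditional probability at least $1/2$. For $j$ large, the time spent in this annulus before $T_1$ is thus at least $c\delta/4$, except with probability $2C\delta$.

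These annuli are disjoint. Among $k$ consecutive large values of $j$, Markov's inequality shows that at least half have this property, except with probability $4C\delta$. In that event $T_1\ge c\delta k/8$. Letting $k\to\infty$ and then $\delta\to0$ proves \eqref{e:stuck}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
At a point $v\notin V$ of a cone, the tangent cone is invariant along $V+\R v$. It therefore has smaller codimension and is not the cone of a vertex. By induction and Theorem~\ref{t:cone}(1), the tangent cones at all points other than vertices are regular. Those at the vertices are then good, by Theorem~\ref{t:cone}(2) and (3). Lemma~\ref{l:patch} gives the convergence. The stated properties of the limit hold in every chart, by Theorems~\ref{t:flat} and~\ref{t:cone}.
\end{proof}

\section{Superdiffusion along a junction}\label{s:super}

We end with the regime $\alpha>1$ and with the computation of some exponents.

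\begin{proof}[Proof of Theorem~\ref{t:super}]
The tangent cones outside $V$ are regular, so Lemma~\ref{l:annulus} applies to $b$. Fix $q\in(1,\alpha)$. We first show that, from $|z|=4$, the size of the path up to $T_2$ is bounded in $L^q$. This part of the path does not depend on $\lambda$.

Let $K$ be a power of two. For finite $R^*\ge R_K$, let $m$ be the smallest constant such that, whenever $R_K\le|z|=R\le R^*$, the size of the path up to $T_{R/2}\wedge T_{R^*}$ has $L^q$ norm at most $mR$. It is finite because the drift is bounded. Run the process until $T_{R/2}\wedge T_{KR}$. With probability at most $CK^{-\alpha}$ it ends at radius $KR$. It then has to halve its distance to $V$ successively from the radii $KR,KR/2,\dots,R$. Hence
\[
m\le C_{K,q}+(CK^{-\alpha})^{1/q}\,2Km\;.
\]
Since $q<\alpha$, we can fix $K$ so that $m\le2C_{K,q}$, and let $R^*\to\infty$. We may assume that $R_K\ge8$. From $\{2\le|z|\le R_K/2\}$, the process reaches radius $2$ before radius $R_K$ with probability at least $c$, and the size of this attempt has bounded moments of all orders. A geometric number of attempts thus proves our first claim.

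Now cut the path into cycles, each going from radius $2$ to radius $4$ and back to radius $2$. The drift of $Z$ is bounded independently of $\lambda$. So the first part of a cycle has a duration with exponential tails, and it spends a mean time at least $c$ in $\{|z|<1\}$, both uniformly in $\lambda$. The increment of $X\cdot e$ over a cycle therefore has conditional mean at least $c\lambda-C$. We take $\lambda$ large enough for this to be positive.

The sizes of the cycles have bounded conditional moments of every order $q<\alpha$. Martingale differences which are bounded in $L^q$ for some $q>1$ obey the strong law of large numbers. Writing $N_t$ for the number of cycles completed by time $t$, we conclude that almost surely
\[
0<\liminf_{t\to\infty}\frac{X_t\cdot e}{N_t}\le\limsup_{t\to\infty}\frac{|X_t|}{N_t}<\infty\;.
\]

It remains to estimate $N_t$. Let $t_i$ be the duration of the $i$th cycle, and let $0<\kappa<\min(\alpha,2)/2$. The variables $t_i^\kappa$ have bounded conditional moments of some order greater than one. So $(\sum_{i\le n}t_i)^\kappa\le\sum_{i\le n}t_i^\kappa=O(n)$ almost surely, and $N_t\ge ct^\kappa$ for large $t$. This is the required lower bound.

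For $\alpha\ge2$, the upper bound holds because the drift is bounded. For $\alpha<2$, take $\alpha'>\alpha$ and $K$ with $p(K)/2\ge K^{-\alpha'}$. Iterating Lemma~\ref{l:annulus}(2), we see that each cycle reaches radius $R$ with conditional probability at least $cR^{-\alpha'}$. By Lemma~\ref{l:annulus}(3), it lasts longer than $t$ with conditional probability at least $ct^{-\alpha'/2}$. Hence $\Prob(N_t\ge n)\le\exp(-cnt^{-\alpha'/2})$. Borel--Cantelli along dyadic times gives $N_t\le t^{\alpha'/2+o(1)}$ almost surely.
\end{proof}

Exponents can be computed from homogeneous functions.

\begin{lem}\label{l:compute}
Let $h$ be continuous and positive on $V^\perp\setminus\{0\}$, and homogeneous of degree $q>0$. If $h(Z)$ is a local supermartingale under $\Prob^0$, then $\alpha\ge q$. If it is a local submartingale, then $\alpha\le q$.
\end{lem}

\begin{proof}
In the first case, optional stopping gives $p(K)\le CK^{-q}$. In the second, choose $K_0$ such that $h\ge2\max_{|z|=1/2}h$ on $\{|z|=K_0\}$. From that sphere, optional stopping gives $\Prob^0(T_K<T_{1/2})\ge cK^{-q}$. So $p(K)\ge c\,p(K_0)K^{-q}$.
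\end{proof}

For a first example, take $n\ge3$ half-planes in $\R^3$ which meet along a line at equal angles. Let $b_i=0$, with any lattices that make the faces admissible. In each layer, put a drift of constant size $k/(2\eta)$ which is parallel to the face and points towards the line. Then $A_i=I$ and $\gamma_F=-ke_r$, where $e_r$ is the radial direction in $F$. In each sector let $h=r^q\cos(q\varphi)$, with the angle $\varphi$ measured from the bisector. This function is harmonic in the sectors. By the It\^o--Tanaka formula, the local time term of $h(Z)$ on a face is
\[
q\,r^{q-1}\bigl(\sin(q\pi/n)-k\cos(q\pi/n)\bigr)\,dL^F\;.
\]
Lemma~\ref{l:compute} therefore gives
\[
\alpha=\frac n\pi\arctan k\;,
\]
in agreement with the exponent of \cite{VW85} for a wedge. Every positive value occurs for suitable $n$ and $k$. A triple junction has $\alpha>1$ exactly when $k>\sqrt3$.

For a second example, take any edge of any polycrystal in $\R^3$, and let
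\[
h(z)=|z|^{1/2}+\delta\,|z|^{-1/2}\sum_F|\nu_F\cdot z|\;,
\]
the sum running over the faces which meet there. In the plane $V^\perp$ one has $\Delta|z|^{1/2}=\frac14|z|^{-3/2}$. So if $\delta$ is small and the $A_i$ are close to the identity, $h(Z)$ has a non-negative drift in the grains. On a face, its local time term is at least $(\delta-C|\gamma_F|)\,|z|^{-1/2}\,dL^F$. Hence $\alpha\le1/2$ as soon as the $A_i$ are close enough to the identity and the $\gamma_F$ are small enough.

This is the case when the $b_i$ and $\beta_F$ are small in the supremum norm, with a threshold that does not depend on the orientations. Indeed, the correctors are then small in $C^1$, and $|\gamma_F|\le C\|\hat b\|_\infty$ by \eqref{e:occ} and \eqref{e:fbar}. Such a polycrystal in $\R^3$ homogenizes for almost every orientation of its crystals, however strong the drift in the cores of its junctions may be.

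\begin{thebibliography}{BCMR17}

\bibitem[AIM96]{AIM96}
\textsc{S.~Aspandiiarov}, \textsc{R.~Iasnogorodski}, and \textsc{M.~Menshikov}.
Passage-time moments for nonnegative stochastic processes and an application to reflected random walks in a quadrant.
\emph{Ann. Probab.} \textbf{24} (1996), 932--960.

\bibitem[AL87]{AL87}
\textsc{M.~Avellaneda} and \textsc{F.-H.~Lin}.
Compactness methods in the theory of homogenization.
\emph{Comm. Pure Appl. Math.} \textbf{40} (1987), 803--847.

\bibitem[AP09]{AP09}
\textsc{O.~V.~Aryasova} and \textsc{A.~Yu.~Pilipenko}.
On Brownian motion on the plane with membranes on rays with a common endpoint.
arXiv:0902.0067.

\bibitem[BCMR17]{BCMR17}
\textsc{K.~Burdzy}, \textsc{Z.-Q.~Chen}, \textsc{D.~Marshall}, and \textsc{K.~Ramanan}.
Obliquely reflected Brownian motion in nonsmooth planar domains.
\emph{Ann. Probab.} \textbf{45} (2017), 2971--3037.

\bibitem[BLL15]{BLL15}
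\textsc{X.~Blanc}, \textsc{C.~Le~Bris}, and \textsc{P.-L.~Lions}.
Local profiles for elliptic problems at different scales: defects in, and interfaces between periodic structures.
\emph{Comm. Partial Differential Equations} \textbf{40} (2015), 2173--2236.

\bibitem[BLP78]{BLP78}
\textsc{A.~Bensoussan}, \textsc{J.-L.~Lions}, and \textsc{G.~Papanicolaou}.
\emph{Asymptotic analysis for periodic structures}.
North-Holland, Amsterdam, 1978.

\bibitem[BP87]{BP87}
\textsc{R.~F.~Bass} and \textsc{\'E.~Pardoux}.
Uniqueness for diffusions with piecewise constant coefficients.
\emph{Probab. Theory Related Fields} \textbf{76} (1987), 557--572.

\bibitem[BPP21]{BPP21}
\textsc{V.~Bogdanskii}, \textsc{I.~Pavlyukevich}, and \textsc{A.~Pilipenko}.
Limit behaviour of random walks on $\mathbb Z^m$ with two-sided membrane.
arXiv:2108.02193.

\bibitem[CK19]{CK19}
\textsc{S.~Choi} and \textsc{I.~C.~Kim}.
Homogenization of oblique boundary value problems.
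arXiv:1911.06909.

\bibitem[GS15]{GS15}
\textsc{N.~Guillen} and \textsc{R.~W.~Schwab}.
Neumann homogenization via integro-differential operators, Part 2: singular gradient dependence.
arXiv:1512.06027.

\bibitem[GT01]{GT01}
\textsc{D.~Gilbarg} and \textsc{N.~S.~Trudinger}.
\emph{Elliptic partial differential equations of second order}.
Springer, Berlin, 2001.

\bibitem[HM10]{HM10}
\textsc{M.~Hairer} and \textsc{C.~Manson}.
Periodic homogenization with an interface: the one-dimensional case.
\emph{Stochastic Process. Appl.} \textbf{120} (2010), 1589--1605.

\bibitem[HM11]{HM11}
\textsc{M.~Hairer} and \textsc{C.~Manson}.
Periodic homogenization with an interface: the multi-dimensional case.
\emph{Ann. Probab.} \textbf{39} (2011), 648--682.

\bibitem[JR21]{JR21}
\textsc{M.~Josien} and \textsc{C.~Raithel}.
Quantitative homogenization for the case of an interface between two heterogeneous media.
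\emph{SIAM J. Math. Anal.} \textbf{53} (2021), 813--854.

\bibitem[LG84]{LG84}
\textsc{J.-F.~Le~Gall}.
One-dimensional stochastic differential equations involving the local times of the unknown process.
In \emph{Stochastic analysis and applications}, vol.~1095 of \emph{Lecture Notes in Math.}, 51--82. Springer, Berlin, 1984.

\bibitem[TW93]{TW93}
\textsc{L.~M.~Taylor} and \textsc{R.~J.~Williams}.
Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant.
\emph{Probab. Theory Related Fields} \textbf{96} (1993), 283--317.

\bibitem[VW85]{VW85}
\textsc{S.~R.~S.~Varadhan} and \textsc{R.~J.~Williams}.
Brownian motion in a wedge with oblique reflection.
\emph{Comm. Pure Appl. Math.} \textbf{38} (1985), 405--443.

\bibitem[Wid71]{Wid71}
\textsc{K.-O.~Widman}.
H\"older continuity of solutions of elliptic systems.
\emph{Manuscripta Math.} \textbf{5} (1971), 299--308.

\bibitem[Wil85]{Wil85}
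\textsc{R.~J.~Williams}.
Reflected Brownian motion in a wedge: semimartingale property.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{69} (1985), 161--176.

\bibitem[Zha23]{Zha23}
\textsc{Y.~Zhang}.
Quantitative estimates in elliptic homogenization of non-divergence form with unbounded drift and an interface.
arXiv:2301.01411.

\end{thebibliography}

\end{document}
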